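\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ok}{\mathbf{O}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}

\title[K-stability of Fano weighted hypersurfaces via initial monomials]
{K-stability of Fano weighted hypersurfaces\\ via initial monomials}
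\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campo, Fujita, Sano and Tasin proved that a quasi-smooth Fano hypersurface of index~$1$ and dimension $n\geq 3$ in $\bP(1^{n+1},a)$ or $\bP(1^n,a,b)$ is K-stable. We give a short proof of this result, with the same lower bounds for the stability threshold.

We control the local threshold by the barycenter of an Okounkov body, and the barycenter by the volumes of the coordinate faces of the body. In this way it suffices to know the initial monomials of a few sections.
\end{abstract}
\maketitle

\section{Introduction}

The existence of K\"ahler--Einstein metrics on Fano varieties is governed by K-stability. In practice this condition is checked through the \emph{stability threshold}: a klt Fano variety $X$ with $\delta(X;-K_X)>1$ is K-stable \cite{FO18,BJ20}.

Quasi-smooth weighted hypersurfaces are a good test for this criterion. Their equations are explicit, but they have quotient singularities and their linear systems of small degree have base points. The main result of Campo, Fujita, Sano and Tasin \cite{CFST26} settles the case of index $1$ with one or two weights larger than $1$. It consists of the following two theorems, and the purpose of this paper is to give a simpler proof of both.

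\begin{theorem}[\cite{CFST26}]\label{thm:one}
Let $a\geq 2$ and $n\geq 3$. Every quasi-smooth Fano hypersurface $X\subset\bP(1^{n+1},a)$ of index $1$ satisfies
\[
\delta\left(X;\cO_X(1)\right)\geq\frac{n+1}{n}>1,
\]
and is therefore K-stable.
\end{theorem}

\begin{theorem}[\cite{CFST26}]\label{thm:two}
Let $2\leq a\leq b$ and $n\geq 3$. Every quasi-smooth Fano hypersurface $X\subset\bP(1^n,a,b)$ of index $1$ satisfies
\[
\delta\left(X;\cO_X(1)\right)\geq\frac{n+1}{n+\frac1a}>1,
\]
and is therefore K-stable.
\end{theorem}

Let us describe the argument. Local coordinates at $p\in X$ and a monomial order determine an Okounkov body $\Ok\subset\bR^n_{\geq0}$, whose barycenter $\beta$ satisfies $\delta_p\geq 1/\max_i\beta_i$. The proof in \cite{CFST26} mostly cuts $X$ down to a surface or a curve, and much of its work goes into keeping the successive sections quasi-smooth. We stay in dimension $n$ and use the inequality
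\[
\beta_i\leq\frac{n}{n+1}\cdot\frac{\vol_n(\Ok)}{\vol_{n-1}\left(\Ok\cap(t_i=0)\right)}.
\]
The numerator is controlled by the degree of $X$, and the denominator by the initial monomials of the coordinates. This gives what we need unless a certain line through $p$ lies in $X$, and then a multiplicity bound along that line takes over. The resulting estimate, Proposition~\ref{prop:line}, holds for arbitrary weights. It proves all of Theorem~\ref{thm:two}, and it proves Theorem~\ref{thm:one} away from the vertex of $\bP(1^{n+1},a)$. The vertex requires one ordinary blowup.

Thus we do not need the weighted blowups, the Bertini theorems for quasi-smoothness, the branched covers, the plt flags or the Zariski decompositions of \cite{CFST26}. Nor do we use the adjunction theorem of \cite{AZ22} or the main theorem of \cite{ST24}, on both of which that proof relies.

Several ideas are borrowed. Bases compatible with two filtrations are the starting point of Abban--Zhuang \cite{AZ22}. For the lexicographic order, the bound $\delta_p\geq1/\max_i\beta_i$ is their flag estimate as formulated by Fujita \cite[\S11]{Fuj23}; we derive it by degenerating to monomials, as in \cite{dFEM04}. Barycenter estimates of the above kind appear in \cite[\S3]{Fuj24} and \cite[\S6]{CFST26}. Lemma~\ref{lem:mult} is a weighted version, for lines, of Pukhlikov's multiplicity bound \cite{Puk02}. At the vertex we follow \cite[\S7]{CFST26} in separating generalized Eckardt points from the others, and in using a Seshadri constant on a surface section for the latter (cf.\ \cite[Lemma 3.2]{AZ23}). We estimate this constant with the hypertangent divisors of \cite{Puk98}.

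\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:bary} relates thresholds, barycenters and initial monomials. In Section~\ref{sec:line} we treat points on coordinate lines, and in Section~\ref{sec:vertex} the vertex of $\bP(1^{n+1},a)$. The two theorems are deduced in Sections~\ref{sec:one} and~\ref{sec:two}.

\subsection{Known results for standard hypersurfaces}
A smooth Fano hypersurface of degree at least $3$ in $\bP^{n+1}$ is K-stable if its index $\iota$ is $1$ \cite{Fuj19} or $2$ \cite{AZ22}, or if $n\geq\iota^3$ \cite{AZ23}. For recent progress on cubics and quartics, see the preprint \cite{LX26} and its references.

\subsection{Known results for weighted hypersurfaces}
Sano and Tasin \cite{ST24} obtained the bound $\delta(X;\cO_X(1))\geq(n+1)a_i/d$ when a weight $a_i>1$ divides the degree $d$. Campo and Okada \cite{CO24} completed the proof of K-stability for the $95$ families of terminal threefolds of index $1$. Morita \cite{Mor26} has adapted the method of \cite{CFST26} to threefold weighted complete intersections. We know of no proof of Theorems~\ref{thm:one} and~\ref{thm:two} other than the original one.

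\section{Preliminaries}\label{sec:prelim}

We work over $\bC$, and keep the following notation throughout.

\begin{setup}\label{setup:X}
Let $n\geq3$, and let $X=(f=0)\subset\bP=\bP(a_0,\dots,a_{n+1})$ be a well-formed quasi-smooth hypersurface of degree $d$. Put $L:=\cO_X(1)$. Let $\hat X\subset\bA^{n+2}$ be the affine cone, which is smooth outside the origin, and let $R=\bigoplus_mR_m=\bC[x_0,\dots,x_{n+1}]/(f)$ be its coordinate ring.
\end{setup}

The ring $R$ is a domain, $R_m=H^0(X,mL)$, and $(L^n)=d/\prod a_i$. The variety $X$ is klt and $-K_X\sim\iota L$, where $\iota=\sum a_i-d$ is the \emph{index}. Each \emph{chart} $U=\hat X\cap(x_j=1)$ is smooth, the action map $\bC^*\times U\to\hat X$ is \'etale, and the quotient map $U\to U/\bZ_{a_j}=X\cap(x_j\neq0)$ is \'etale in codimension one. See \cite{IF00} for these notions. In Theorems~\ref{thm:one} and~\ref{thm:two} well-formedness is automatic, since the singular locus of $\bP$ has dimension at most $1\leq n-2$.

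\begin{definition}[\cite{FO18,BJ20}]
Let $v$ be a divisorial valuation over $X$, with log discrepancy $A(v)$. Put
\[
S(v):=\frac1{(L^n)}\int_0^\infty\vol(L;v\geq x)\,dx.
\]
For a closed point $p\in X$, the \emph{local stability threshold} $\delta_p(X;L)$ is the infimum of $A(v)/S(v)$ over those $v$ whose center contains $p$. The \emph{stability threshold} is $\delta(X;L)=\inf_p\delta_p(X;L)$.
\end{definition}

Limits in $m$ are always taken over sufficiently divisible $m$. A basis of a vector space is \emph{compatible} with a filtration if each step of the filtration is spanned by basis vectors. If $s_1,\dots,s_{N_m}$ is a basis of $R_m$ compatible with the filtration by $v$, then by \cite[\S3]{BJ20}
\begin{equation}\label{eq:S}
S(v)=\lim_{m\to\infty}\frac{v(s_1\cdots s_{N_m})}{mN_m}.
\end{equation}

\begin{remark}\label{rem:lct}
We use three standard facts about singularities of pairs.
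\begin{enumerate}
\item Let $U$ be a chart and let $o\in U$ lie over $p$. A divisorial valuation over $X$ whose center contains $p$ extends to one over $U$ whose center contains $o$, with the same log discrepancy \cite[proof of Proposition 5.20]{KM98}. We denote both by $v$, and write $v(s)=v(s|_U)$ for homogeneous $s\in R$.
\item The log canonical threshold at the origin is lower semicontinuous in holomorphic families of function germs \cite{DK01}.
\item Let $E$ be a smooth prime divisor on a smooth variety $Z$, and let $D$ be an effective $\bQ$-divisor whose support does not contain $E$. If $q\in E$ and $\mult_q(D|_E)\leq1$, then $(Z,E+D)$ is log canonical at $q$, by inversion of adjunction \cite[Theorem 5.50]{KM98}.
\end{enumerate}
\end{remark}

Finally, we recall the basic theorem on Okounkov bodies of semigroups. A \emph{convex body} is a compact convex set with nonempty interior.

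\begin{theorem}[{\cite[\S1]{KK12}, \cite[\S1]{Bou14}}]\label{thm:KK}
Let $\Gamma\subset\bZ_{\geq0}\times\bZ^n$ be a semigroup spanning $\bR^{n+1}$, whose slices $\Gamma_m\subset\bZ^n$ satisfy $\#\Gamma_m=O(m^n)$. Let $\rho$ be the index of $\bZ\Gamma\cap(\{0\}\times\bZ^n)$ in $\{0\}\times\bZ^n$. Then the closure $\Ok$ of $\bigcup_{m>0}\frac1m\Gamma_m$ is a convex body, and
\[
\vol(\Ok)=\rho\cdot\lim_{m\to\infty}\frac{\#\Gamma_m}{m^n}.
\]
Moreover, the mean of the finite set $\frac1m\Gamma_m$ tends to the barycenter of $\Ok$.
\end{theorem}

\section{Barycenters of Okounkov bodies and stability thresholds}\label{sec:bary}

Let $\be_1,\dots,\be_n$ be the standard basis of $\bR^n$. For $t\in\bR^n$ we write
\[
|t|_j:=t_1+\dots+t_j.
\]
All the convex geometry we need is in the next lemma. Its second part is a case of the classical Neumann--Hammer inequality (cf.\ \cite[Lemma 2.1]{JRT25}).

\begin{lemma}\label{lem:convex}
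Let $\Ok\subset\bR^n_{\geq0}$ be a convex body containing $0$, with volume $V$ and barycenter $\beta$.
\begin{enumerate}
\item If $\Ok\cap(t_i=0)$ has $(n-1)$-dimensional volume $B>0$, then $(n+1)\beta_i\leq nV/B$.
\item If $|t|_{n-1}\leq1$ for all $t\in\Ok$, then $(n+1)|\beta|_{n-1}\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\geq0$ let $V(x)$ be the volume of $\Ok\cap(t_i\geq x)$. Its right derivative at $0$ is $-B$. By the Brunn--Minkowski inequality, $V(x)^{1/n}$ is concave where it is positive, so there it lies below its tangent line at $0$. Hence
\[
\beta_i=\frac1V\int_0^\infty V(x)\,dx\leq\int_0^{nV/B}\left(1-\frac{Bx}{nV}\right)^ndx=\frac{nV}{(n+1)B}.
\]

(2) For $0\leq x\leq1$, the set $\Ok\cap(|t|_{n-1}\leq x)$ contains $x\Ok$, so its volume is at least $x^nV$. Hence $|\beta|_{n-1}\leq\int_0^1(1-x^n)\,dx=n/(n+1)$.
\end{proof}

The \emph{order of type $(j_1,\dots,j_l)$} on $\bZ^n_{\geq0}$ compares the values of $|\cdot|_{j_1},\dots,|\cdot|_{j_l}$ in turn, and breaks the remaining ties lexicographically. It is a well-order compatible with addition. On any finite set it is induced by a linear form with positive integer coefficients: take a combination of the compared forms with rapidly decreasing coefficients.

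\begin{setup}\label{setup:O}
Fix $p\in X$, a chart $U$, a point $o\in U$ over $p$, and an order as above. Let $u_1,\dots,u_n\in R$ be homogeneous elements, of degrees $d_1,\dots,d_n$, which restrict to local coordinates on $U$ centered at $o$. Put
\[
r_p:=\gcd\{a_i\mid x_i(p)\neq0\},\qquad c:=r_p\,d_1\cdots d_n\,(L^n).
\]
A nonzero homogeneous $s\in R$ restricts to a nonzero power series in $u_1,\dots,u_n$. Let $\nu(s)$ be the smallest exponent occurring in it. We call $u^{\nu(s)}$ the \emph{initial monomial} of $s$.

We have $\nu(ss')=\nu(s)+\nu(s')$, so the pairs $(\deg s,\nu(s))$ form a semigroup $\Gamma$. It contains each $(d_i,\be_i)$, and it contains $(a_i,0)$ whenever $x_i(p)\neq0$. The nonzero graded pieces of the filtration of $R_m$ by $\nu$ are one-dimensional, so $\#\Gamma_m=\dim R_m$. Let $\Ok$ be the convex body given by Theorem~\ref{thm:KK}, and let $\beta$ be its barycenter.
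\end{setup}

The group $\bZ\Gamma$ contains $(r_p,0)$, and hence contains $(0,\gamma)$ whenever $r_p$ divides $\sum d_i\gamma_i$. Thus $\rho\leq r_p$, and we obtain
\begin{equation}\label{eq:vol}
0,\ \frac{\be_1}{d_1},\dots,\frac{\be_n}{d_n}\in\Ok,\qquad
\vol(\Ok)\leq\frac{c}{n!\,d_1\cdots d_n}.
\end{equation}

\begin{proposition}\label{prop:bary}
In Setup~\ref{setup:O}, the following hold.
\begin{enumerate}
\item Let $v$ be a divisorial valuation whose center contains $p$, and let $\varphi\colon\bR^n_{\geq0}\to\bR$ be continuous and homogeneous of degree one. If $v(s)\leq\varphi(\nu(s))$ for all nonzero homogeneous $s\in R$, then $S(v)\leq\varphi(\beta)$.
\item We have $\delta_p(X;L)\geq1/\max_i\beta_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Any two filtrations of a finite-dimensional vector space have a common compatible basis. Let $s_1,\dots,s_{N_m}$ be such a basis of $R_m$ for $v$ and $\nu$, and put $s:=s_1\cdots s_{N_m}$. The exponents $\nu(s_j)$ run once through $\Gamma_m$, so $\nu(s)/(mN_m)$ is the mean of $\frac1m\Gamma_m$. Divide $v(s)\leq\varphi(\nu(s))$ by $mN_m$, and apply \eqref{eq:S} and Theorem~\ref{thm:KK}.

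(2) Let $s$ be nonzero and homogeneous, and put $\gamma:=\nu(s)$. By Dickson's lemma, the monomials of $s|_U$ other than $u^\gamma$ are all multiples of finitely many among them. So there is $w\in\bZ^n_{>0}$ for which $u^\gamma$ is the only monomial of least $w$-weight in $s|_U$. The germs
\[
\tau^{-w\cdot\gamma}\,s(\tau^{w_1}u_1,\dots,\tau^{w_n}u_n)\qquad(\tau\neq0)
\]
all have the same log canonical threshold as $s$. They extend to a holomorphic family whose member at $\tau=0$ is a nonzero multiple of $u^\gamma$. By Remark~\ref{rem:lct}(2), $\lct_o(s)\geq\lct_o(u^\gamma)=1/\max_i\gamma_i$. Therefore $v(s)\leq A(v)\max_i\gamma_i$ for every $v$ whose center contains $p$. Now apply (1) with $\varphi(t)=A(v)\max_it_i$.
\end{proof}

\begin{proposition}\label{prop:face}
In Setup~\ref{setup:O}, the following hold.
\begin{enumerate}
\item If some $s\in R_m$ has initial monomial $u_j^l$ with $l\geq1$, then
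\[
(n+1)\beta_i\leq\frac{cm}{l\,d_id_j}\qquad\text{for all }i\neq j.
\]
\item We have $(n+1)\beta_i\leq c/d_i$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the face $\Ok\cap(t_i=0)$ contains the simplex with vertices $0$, $\frac lm\be_j$, and $\be_k/d_k$ for $k\neq i,j$. This simplex has volume
\[
\frac{l\,d_id_j}{m\,(n-1)!\,d_1\cdots d_n},
\]
so the claim follows from \eqref{eq:vol} and Lemma~\ref{lem:convex}(1). For (2), take $s=u_j$ with $j\neq i$.
\end{proof}

\section{Bounds on local stability thresholds along coordinate lines}\label{sec:line}

The \emph{coordinate line} $\ell\subset\bP$ with coordinates $x_i,x_j$ is the locus where the other $n$ variables vanish. We write $\hat\ell\simeq\bA^2$ for its affine cone.

\begin{lemma}\label{lem:mult}
If $X$ contains a coordinate line $\ell$, then every nonzero $s\in R_m$ vanishes to order at most $m$ along $\hat\ell\subset\hat X$.
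\end{lemma}

\begin{proof}
Let $\xi\colon\hat X\to\bA^n$ be given by the $n$ variables that vanish on $\ell$, and let $\mu$ be the order of $s$ along $\hat\ell$. Outside the origin, both $\hat X$ and $\hat\ell$ are smooth, so $s$ lies locally in the $\mu$-th power of the ideal generated by these variables. Hence $|s|\leq C\|\xi\|^\mu$ on the compact set $K:=\hat X\cap(\|x\|=1)$, for some constant $C$.

Every point of $\hat X$ outside the unit ball has the form $\tau\cdot q$ with $q\in K$ and $\tau\geq1$, for the weighted action. All weights are at least $1$, so $\|\xi(\tau\cdot q)\|\geq\tau\|\xi(q)\|$. It follows that
\[
|s(\tau\cdot q)|=\tau^m|s(q)|\leq C\tau^{m-\mu}\|\xi(\tau\cdot q)\|^\mu.
\]
If $\mu>m$, then $s$ tends to $0$ at infinity on each fiber of $\xi$. Since $\dim\hat X=n+1$, every component of every fiber has positive dimension. The maximum principle then gives $s=0$, a contradiction.
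\end{proof}

The following is our main estimate.

\begin{proposition}\label{prop:line}
Suppose that $p\in X$ lies on the coordinate line $\ell$ with coordinates $x_i,x_j$, and put $e:=a_ia_j/r_p$. Then
\[
\delta_p(X;L)\geq\frac{n+1}{\max\{n,\ d/e\}}.
\]
\end{proposition}

\begin{proof}
We may assume that $x_j(p)\neq0$. Take the chart $U=\hat X\cap(x_j=1)$ and a point $o\in U$ over $p$. If $x_i(p)=0$, put $\eta:=x_i$. Otherwise put $\eta:=x_i^{a_j/r_p}-\lambda x_j^{a_i/r_p}$, with $\lambda\in\bC^*$ chosen so that $\eta(o)=0$. In both cases $\deg\eta=e$.

The form $\eta$ and the $n$ variables vanishing on $\ell$ are local coordinates at $o$ on the affine space $(x_j=1)$. The product of their degrees is $a_0\cdots a_{n+1}/r_p$. As $U$ is smooth, we can label them $u_0,\dots,u_n$ so that $u_1,\dots,u_n$ are local coordinates on $U$, and $\eta$ is either $u_0$ or $u_n$. We use Setup~\ref{setup:O} with the order of type $(n-1)$. Then
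\[
c=d/d_0,\qquad\text{where }d_0:=\deg u_0.
\]
By Proposition~\ref{prop:bary}(2), it is enough to show that $(n+1)\beta_k\leq\max\{n,d/e\}$ for all $k$.

If $\eta=u_0$, then $c=d/e$, and Proposition~\ref{prop:face}(2) gives this at once. So assume that $\eta=u_n$. The same proposition gives $(n+1)\beta_n\leq d/e$, and it remains to treat $k<n$. Let $Z\subset U$ be the smooth curve germ $(u_1=\dots=u_{n-1}=0)$ at $o$. By the choice of the order, $|\nu(s)|_{n-1}$ is the order of vanishing of $s|_U$ along $Z$.

\smallskip
\noindent\textbf{(Case 1)} Suppose that $u_0$ does not vanish identically on $Z$. Then its initial monomial is $u_n^l$ for some $l\geq1$. Proposition~\ref{prop:face}(1) with $s=u_0$ gives $(n+1)\beta_k\leq cd_0/e=d/e$ for $k<n$.

\smallskip
\noindent\textbf{(Case 2)} Suppose that $u_0$ vanishes on $Z$. Then $Z$ is the germ of the affine line $\hat\ell\cap(x_j=1)$, so $\ell\subset X$. Since $\bC^*\times U\to\hat X$ is \'etale, Lemma~\ref{lem:mult} shows that $|\nu(s)|_{n-1}\leq\deg s$ for all $s$. Thus $|t|_{n-1}\leq1$ on $\Ok$, and Lemma~\ref{lem:convex}(2) gives $(n+1)\beta_k\leq n$ for $k<n$.
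\end{proof}

\section{Bounds on the local stability threshold at the vertex}\label{sec:vertex}

This section is needed only for Theorem~\ref{thm:one}.

\begin{setup}\label{setup:vertex}
Let $a\geq2$, and let $\bP=\bP(1^{n+1},a)$ have coordinates $x_0,\dots,x_n,y$. Assume that $d=n+a$ and that $X$ contains the vertex $P=[0:\dots:0:1]$. By quasi-smoothness at $P$, after a linear change of coordinates we have $d=ka+1$ and
\[
f=y^kx_0+y^{k-1}f_1+\dots+f_k,
\]
where $f_j\in\bC[x_0,\dots,x_n]$ has degree $ja+1$. Since $n=(k-1)a+1\geq3$, we have $k\geq2$, and hence $a<n$ and $d<2n$.

We use Setup~\ref{setup:O} with $U=\hat X\cap(y=1)$, with $o$ the origin, and with $u_i=x_i$ for $1\leq i\leq n$. Thus $d_i=1$, $r_P=a$ and $c=d$. The order will be chosen later.
\end{setup}

We call $P$ a \emph{generalized Eckardt point} if $f=x_0g+h$ for some $g\in\bC[x_0,\dots,x_n,y]$ and $h\in\bC[x_1,\dots,x_n]$. Such a $g$ is monic of degree $k$ in $y$.

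\begin{lemma}[{cf.\ \cite[\S7]{CFST26}}]\label{lem:dichotomy}
In Setup~\ref{setup:vertex}, the following hold.
\begin{enumerate}
\item If $P$ is not a generalized Eckardt point, then the forms $f_j(0,x_1,\dots,x_n)$, $1\leq j\leq k$, have no nonconstant common factor.
\item If $P$ is a generalized Eckardt point, then $W:=(h=0)\subset\bP^{n-1}$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h$ is a nonconstant common factor, then $f=x_0g+hh'$ with $g$ and $h'$ homogeneous. By assumption $h'$ is not constant. As $\dim\bP\geq4$, the forms $x_0,g,h,h'$ have a common zero in $\bP$, and $X$ is not quasi-smooth there.

(2) Suppose that $h$ and its partial derivatives vanish at $x'\in\bC^n\setminus\{0\}$. Choose $y'$ with $g(0,x',y')=0$. Then $\hat X$ is singular at $(0,x',y')$, a contradiction.
\end{proof}

\subsection{The non-Eckardt case}

\begin{proposition}\label{prop:non-eckardt}
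If $P$ is not a generalized Eckardt point, then $\delta_P(X;L)\geq(n+1)/n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dichotomy}(1), the common zero locus of the $f_j(0,x_1,\dots,x_n)$ in $\bP^{n-1}$ has codimension at least two, so it misses some line. After a linear change of $x_1,\dots,x_n$, this line is $(x_1=\dots=x_{n-2}=0)$. Let $Y$ be the irreducible component through $P$ of $X\cap(x_1=\dots=x_{n-2}=0)$. Near $P$, the surface $Y$ is the quotient of a smooth surface $U'\subset U$, with local coordinates $x_{n-1},x_n$, by $\bZ_a$ acting with weights $(1,1)$.

Let $\sigma\colon\tilde Y\to Y$ be the blowup of $P$. Its exceptional curve $E\simeq\bP^1$ has $(E^2)=-a$, and a section of multiplicity $\mu$ at $o\in U'$ vanishes to order $\mu/a$ along $E$. Put
\[
L_\varepsilon:=\sigma^*(L|_Y)-\frac{\varepsilon}{a}E.
\]

We claim that $L_{d/n}$ is nef. Consider the forms
\[
F_j:=y^jx_0+y^{j-1}f_1+\dots+f_j\qquad(0\leq j\leq k).
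\]
We have $F_0=x_0$, $F_k=f$ and $f_j=F_j-yF_{j-1}$. By the choice of the line, $P$ is therefore the only common zero of $F_0,\dots,F_{k-1}$ on $Y$. For $j<k$ we have $\deg F_j=ja+1\leq n$ and $F_j|_U=-(f_{j+1}+\dots+f_k)|_U$, so that
\[
\mult_o(F_j|_U)\geq\deg F_j+a\geq\frac dn\deg F_j.
\]
Given a curve $C\neq E$ on $\tilde Y$, choose $j<k$ such that $F_j$ does not vanish on $\sigma(C)$. Then $F_j$ defines an effective $\bQ$-divisor which is $\bQ$-linearly equivalent to $L_{d/n}$ and does not contain $C$. So $(L_{d/n}\cdot C)\geq0$. Also $(L_{d/n}\cdot E)=d/n>0$, and the claim follows.

Since $L_\varepsilon$ is ample for small $\varepsilon>0$, it is ample for every rational $\varepsilon\in(0,d/n)$. Fix such an $\varepsilon$ and a large, sufficiently divisible $m$. By Serre vanishing, the restriction maps
\[
R_m\to H^0(Y,mL|_Y),\qquad H^0(\tilde Y,mL_\varepsilon)\to H^0\left(E,\cO_{\bP^1}(m\varepsilon)\right)
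\]
are surjective. This means that every nonzero form of degree $m\varepsilon$ in $x_{n-1},x_n$ is the lowest order term of $s|_{U'}$ for some $s\in R_m$.

For the order of type $(n-2,n)$, both $x_{n-1}^{m\varepsilon}$ and $x_n^{m\varepsilon}$ are thus initial monomials of elements of $R_m$. Proposition~\ref{prop:face}(1) gives $(n+1)\beta_i\leq d/\varepsilon$ for all $i$. Let $\varepsilon$ tend to $d/n$, and apply Proposition~\ref{prop:bary}(2).
\end{proof}

\subsection{The Eckardt case}

\begin{proposition}\label{prop:eckardt}
If $P$ is a generalized Eckardt point, then $\delta_P(X;L)\geq(n+1)/n$.
\end{proposition}

\begin{proof}
Let $v$ be a divisorial valuation whose center contains $P$. Let $\tilde U\to U$ be the blowup of $o$, with exceptional divisor $E\simeq\bP^{n-1}$. The log discrepancy of $v$ with respect to $(\tilde U,E)$ is $A(v)-nv(E)\geq0$. The center of $v$ on $\tilde U$ contains a point $q\in E$, and after a linear change of $x_1,\dots,x_n$ we have $q=[0:\dots:0:1]$. We use the order of type $(n,n-1)$.

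Let $s\in R$ be nonzero and homogeneous, and let $D\subset\tilde U$ be the strict transform of its divisor. By the choice of the order,
\[
|\nu(s)|_n=\mult_o(s|_U),\qquad|\nu(s)|_{n-1}=\mult_q(D|_E).
\]
We have $v(D)\leq(A(v)-nv(E))\,|\nu(s)|_{n-1}$. Indeed, both sides vanish if $q\notin D$, and otherwise this is Remark~\ref{rem:lct}(3) applied to $D/\mult_q(D|_E)$. Since $v(s)=v(E)\,|\nu(s)|_n+v(D)$, Proposition~\ref{prop:bary}(1) yields
\begin{equation}\label{eq:eckardt}
S(v)\leq v(E)\,|\beta|_n+\left(A(v)-nv(E)\right)|\beta|_{n-1}.
\end{equation}

Near $o$ we have $x_0=-h/g$ on $U$, with $g(o)=1$. Hence $\gamma:=\nu(x_0)=\nu(h)$ is a point of $\Ok$ with $|\gamma|_n=d$, and $|\gamma|_{n-1}=\mult_qW\leq1$ by Lemma~\ref{lem:dichotomy}(2). The convex hull of $0,\be_1,\dots,\be_n,\gamma$ has volume $d/n!$, so by \eqref{eq:vol} it is all of $\Ok$. In particular $|t|_{n-1}\leq1$ on $\Ok$. Lemma~\ref{lem:convex}(2) and Proposition~\ref{prop:face}(2) now give
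\[
|\beta|_{n-1}\leq\frac n{n+1},\qquad
|\beta|_n=|\beta|_{n-1}+\beta_n\leq\frac{n+d}{n+1}\leq\frac{n^2}{n+1},
\]
where we used $d<2n$ and $n\geq3$. Substituting in \eqref{eq:eckardt}, we obtain $S(v)\leq\frac n{n+1}A(v)$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $x_0,\dots,x_n,y$ be the coordinates, and let $P=[0:\dots:0:1]$. As the index is $1$, we have $-K_X\sim L$ and $d=n+a\leq na$.

Let $p\in X$ be different from $P$. After a linear change of $x_0,\dots,x_n$, it lies on the coordinate line with coordinates $x_0,y$, and $x_0(p)\neq0$. Proposition~\ref{prop:line} applies with $e=a$ and gives $\delta_p(X;L)\geq(n+1)/n$. If $P\in X$, the same bound holds at $P$ by Propositions~\ref{prop:non-eckardt} and~\ref{prop:eckardt}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Let $x_1,\dots,x_n,y,z$ be the coordinates of $\bP(1^n,a,b)$, and let $P=[0:\dots:0:1]$. As the index is $1$, we have $-K_X\sim L$ and $d=n+a+b-1$.

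\begin{lemma}\label{lem:numerics}
We have $d\leq nb$. If $P\in X$, then $d\leq na+1$.
\end{lemma}

\begin{proof}
Since $a\leq b$, we have $nb-d\geq(n-2)(b-1)-1\geq0$. If $P\in X$, then by quasi-smoothness $f$ contains a monomial $z^kx_i$ or $z^ky$. Here $k\geq2$, because $d>a+b$. So $d\geq2b+1$, that is, $b\leq n+a-2$. Therefore
\[
d\leq2n+2a-3=na+1-(n-2)(a-2)\leq na+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $p\in X$. Suppose first that some $x_i$ does not vanish at $p$. After a linear change of $x_1,\dots,x_n$ and a substitution $y\mapsto y+\lambda x_1^a$, the point $p$ lies on the coordinate line with coordinates $x_1,z$, and $x_1(p)\neq0$. Then Proposition~\ref{prop:line} applies with $e=b$.

Otherwise $p$ lies on the coordinate line with coordinates $y,z$, and the proposition applies with $e=ab/r_p$. If $p\neq P$, then $r_p$ divides $a$, so $e\geq b$. If $p=P$, then $e=a$.

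In every case Lemma~\ref{lem:numerics} gives $d/e\leq n+\frac1a$. Hence $\delta_p(X;L)\geq(n+1)/(n+\frac1a)$ for all $p\in X$.
\end{proof}

\end{document}
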